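\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Inscribed radius and the noncollapsing constant]{On the dependence of the inscribed radius estimate on the noncollapsing constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haslhofer and Kleiner \cite{HK15} showed that the inscribed radius of an $\al$-Andrews flow is at least $\frac{1}{(1+\delta)H}$ at the center of any parabolic ball of radius $\eta/H$, for some ineffective constant $\eta(\delta,\al)$. We determine how $\eta$ depends on $\al$. For smooth flows of dimension $n\leq 6$ the optimal $\eta$ is comparable to $\al^{-1/2}$. For $n\geq 7$ and bounded area ratios it is $\al^{-\theta_n+o(1)}$, where $\theta_n=\frac14(n-4+\sqrt{n^2-8n+8})$. Without the area bound we lose at most a further factor $\al^{-1/2}$.
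\end{abstract}

\maketitle

\section{Introduction}

Let $\{M_t=\D K_t\subset\R^{n+1}\}$ be a mean curvature flow of embedded mean convex hypersurfaces. Write $\rin(p,t)$ and $\rout(p,t)$ for the radii of the largest balls that touch $M_t$ at $p$ from inside and from outside. The flow is $\al$-Andrews if both radii are at least $\al/H$ everywhere, a condition that closed flows preserve \cite{And12}. Brendle \cite{Bre15} found the sharp bounds for the two radii at points of large curvature, and Haslhofer and Kleiner localized his result:

\begin{theorem}[{Haslhofer-Kleiner \cite[Thm. 1.3]{HK15}}]\label{hk}
Given $\delta,\al>0$, some $\eta=\eta(\delta,\al)<\infty$ makes the following true. Whenever an $\al$-Andrews flow is defined in $P(p,t,\eta r)$, where $p\in\D K_t$ and $H(p,t)\leq r^{-1}$, one has
\begin{equation}\label{goal}
\rin(p,t)\geq\frac{r}{1+\delta}\qquad\text{and}\qquad \rout(p,t)\geq\frac r\delta .
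\end{equation}
\end{theorem}

Their proof is a compactness argument with $\al$ fixed, and gives no information about $\eta$. Our aim is to find the growth of $\eta$ as $\al\to0$, that is, the amount of room that an almost collapsed flow needs in order to forget its noncollapsing constant.

We work with smooth flows in parabolic balls $P(p,t,R)=B(p,R)\times(t-R^2,t]$. Thus $M_t$ is properly embedded in $B(p,R)$, we have $H\geq0$, and touching balls are understood to be intersected with $B(p,R)$. The flow has \emph{area ratios at most $\Gamma$} if $\Hn(M_t\cap B(x,s))\leq\Gamma s^n$ for all balls and times in its domain. For $n\geq7$ put
\[
\theta_n=\tfrac14\big(n-4+\sqrt{n^2-8n+8}\big),
\]
so that $\theta_7=1$ and $\theta_n=\frac n2-2+o(1)$ as $n\to\infty$.

\begin{theorem}\label{main}
Let $\delta,\eps>0$ and $0<\al\leq1$. For smooth flows, Theorem \ref{hk} holds with
\begin{enumerate}
\item $\eta=C(n,\delta)\,\al^{-1/2}$, if $n\leq6$;
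\item $\eta=C(n,\delta,\eps,\Gamma)\,\al^{-\theta_n-\eps}$, if $n\geq7$ and the area ratios are at most $\Gamma$;
\item $\eta=C(n,\delta,\eps)\,\al^{-\theta_n-1/2-\eps}$, if $n\geq 7$, with no area bound.
\end{enumerate}
In {\rm(2)}, the area bound can be dropped if the flow is $\al$-Andrews in $B(p,\eta r)$ throughout the longer time interval $(t-\eta^2r^2/\al,t]$.
\end{theorem}

The exponents $\frac12$ and $\theta_n$ cannot be lowered:

\begin{theorem}\label{sharp}
Let $\delta\leq 1$ and $\eps>0$, and let $\al$ be small. If Theorem \ref{hk} holds with the constant $\eta$, even just for smooth flows with area ratios at most $C(n)$, then $\eta\geq c(n)\al^{-1/2}$. If $n\geq7$, then moreover $\eta\geq c(n,\eps)\al^{-\theta_n+\eps}$, and this remains true for the longer time interval.
\end{theorem}

For $n\leq6$ the dependence on $\al$ is thus known up to a constant factor. For $n\geq7$ one case remains open: in ordinary parabolic balls and without an area bound, we only locate the optimal exponent in $[\theta_n,\theta_n+\frac12]$. We do not track the dependence on $\delta$. The weak solutions allowed in \cite{HK15} become limits of smooth flows after taking the product with a line \cite[Sec. 4]{HK17}. So (1) and (3) hold for them with $n+1$ in place of $n$, which is again optimal for $n\leq5$.

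Theorem \ref{hk} implies that ancient $\al$-Andrews flows are $1$-Andrews \cite{HK15}. With Theorem \ref{main} the constant $\al$ may degenerate at infinity:

\begin{corollary}\label{ancient}
Let $\{K_t\subset\R^{n+1}\}_{t\leq0}$ be a smooth ancient flow which is $\al(R)$-Andrews in $P(0,0,R)$ for all large $R$. If $n\leq6$, assume that $R^2\al(R)\to\infty$. If $n\geq7$, assume that $\al(R)\geq R^{-s}$ for some $s<1/\theta_n$. Then the flow is convex and $1$-Andrews.
\end{corollary}

The closest later results are the local preservation of noncollapsing by Brendle-Naff \cite{BN}, the local convexity estimates of Langford \cite{Lan} and Cheng \cite{Che}, and the convexity of pinched ancient flows \cite{LNZ,Che}. In these convexity results the pinching constant is fixed, and the dependence on it is not determined.

Our proof shows that a point with $H\min\{\rin,\rout\}\ll1$ lies near a thin slab or near a nonflat minimal hypersurface, and then treats the two cases separately. Slabs produce the exponent $\frac12$. They are identified in the spirit of White's theory of one-sided minimization \cite{Whi00}, with the help of Wickramasekera's regularity theorem \cite{Wic14}. The second case only occurs for $n\geq7$, and $1+1/\theta_n$ is the familiar slowest decay rate of positive Jacobi fields on nonflat minimal cones, cf. \cite{Sim08}. There we combine Simons' computation on cones \cite{Sim68}, a subsolution of Ecker-Huisken type \cite{EH90}, and the counting of scales from \cite{CHN13}. The example for $n\geq7$ is inspired by Vel\'azquez \cite{Vel94}.

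\section{The proof}

Taking the product with a line if necessary, we assume $n\geq2$. Let $\nu$ be the outward normal, $A=\nabla\nu$, $\square=\D_t-\Delta$ and $P(R)=P(0,0,R)$. Put
\[
Q(x,t)=\max\Big\{\frac1{\rin},\frac1{\rout}\Big\}=\sup_{y\in M_t\setminus\{x\}}\frac{2|\langle x-y,\nu(x,t)\rangle|}{|x-y|^2}.
\]
The Andrews condition reads $\al Q\leq H$, and $|A|\leq\sqrt n\,Q$. Points at distance $d$ contribute at most $2/d$, so $Q$ is continuous under smooth convergence on compact subsets of $\R^{n+1}$.

We use two standard facts. If $f\geq0$ and $\zeta\geq0$ is a smooth ambient cutoff function, then
\begin{equation}\label{cutoff}
\frac{d}{dt}\int_{M_t}f\zeta\leq\int_{M_t}\zeta\,\square f+C(\zeta)\int_{M_t\cap\spt\zeta}f .
\end{equation}
If moreover $\square f\leq0$, then the mean value inequality \cite[Prop. 4.25]{Eck04} says that $f(x,t)^2\leq C(n)s^{-n-2}\iint_{P(x,t,s)}f^2$.

We begin with an approximate form of one-sided minimization, valid below the scale $\sqrt\al R$.

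\begin{lemma}\label{min}
Let $\{K_t\}$ be $\al$-Andrews in $B\times[t-T,t]$, where $B$ is a ball of radius $s$, and suppose $\lambda=s/\sqrt{\al T}\leq\frac12$. Then for $0\leq\phi\in C_c^\infty(B)$,
\[
\int_{M_t}\phi\leq(1-\lambda)^{-n}\int_{B\setminus K_t}|D\phi|+C(n)\lambda s^n\max\phi .
\]
In particular, a flow which is $\al$-Andrews in $B(0,R)\times(-R^2/\al,0]$ has area ratios at most $C(n)$ in $P(R/8)$.
\end{lemma}

\begin{proof}
Since $\frac d{dt}\int_{M_t}\phi\leq\int_{M_t}H|D\phi|=\frac d{dt}\int_{B\setminus K_t}|D\phi|$, it suffices to prove the inequality at some time $t_0\in[t-T,t]$. The swept volume $\iint H$ is at most $|B|$, so we can choose $t_0$ with $\int_{M_{t_0}}Q\leq C\lambda^2s^{n-1}$. Then the complement of $G=\{Q\leq\lambda/2s\}$ in $M_{t_0}$ has area at most $C\lambda s^n$.

Fix $c>0$. For $y\in G\cap\{\phi>c\}$ let $z=y+h\nu(y)$ be the first point on the outward normal ray at which $\phi=c$. Since $h<2s\leq \rout(y)$, we have $z\notin K_{t_0}$. For two such points, the definition of $Q$ gives
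\[
\langle z-z',y-y'\rangle\geq\Big(1-\frac{(h+h')\lambda}{4s}\Big)|y-y'|^2\geq(1-\lambda)|y-y'|^2 .
\]
Hence $\Hn(G\cap\{\phi>c\})\leq(1-\lambda)^{-n}\Hn(\{\phi=c\}\setminus K_{t_0})$. Now integrate over $c$ and use the coarea formula.
\end{proof}

\begin{lemma}\label{static}
Let $\{K^j_t\}$ be $\al_j$-Andrews in $P(R_j)$, where $\sqrt{\al_j}R_j\to\infty$. Suppose that $H\to0$ and $\rin\geq c>0$ along a bounded sequence of boundary points $(x_j,t_j)$. If $n\geq7$, suppose also that $|A|\leq aH+b_j$ in $P(R_j)$, with $a$ fixed and $b_j\to0$. Then a subsequence converges smoothly on compact subsets of $\R^{n+1}\times(-\infty,0]$ to a static halfspace or a static slab.
\end{lemma}

\begin{proof}
By Lemma \ref{min} and \cite{Ilm94}, a subsequence converges to an integral Brakke flow $\{\mu_t\}_{t\leq0}$ with area ratios at most $C(n)$.

\emph{Step 1: The limit has a stationary part.}
By the pigeonhole principle there are $k_j\to0$ and $L_j\to\infty$ such that $H(x_j,t_j)\leq k_j/L_j$, and such that the spacetime measure of the band $\{k_j/L_j\leq H<k_j\}$ tends to zero on compact sets. For $k>0$,
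\[
\square(1-H/k)_+^2\leq-2k^{-2}|\nabla H|^21_{\{H<k\}},
\]
so \eqref{cutoff} gives $\iint_{\{H<k\}}|\nabla H|^2\leq Ck^2$ on compact sets. Using this for $k=k_j/L_j$ below the band and for $k=k_j$ on the band, we get
\begin{equation}\label{band}
\frac1{k_j}\iint_{\{H<k_j\}}|\nabla H|\to0\qquad\text{on compact sets.}
\end{equation}
Let $\psi_j=(1-H/k_j)_+^2$. For $0\leq\phi\in C_c^\infty(\R^{n+1})$ we have $\frac d{dt}\int\psi_j\phi\leq\int(|\nabla\psi_j|+k_j)|D\phi|$. By \eqref{band} and Helly's theorem, along a subsequence the measures $\psi_j\Hn|_{M^j_t}$ converge for every $t$ to measures $m_t\leq\mu_t$ which are nonincreasing in $t$. Since $\psi_j(x_j,t_j)\to1$, the mean value inequality shows that $m_t\neq0$ for all $t$ below some $t_1<\liminf t_j$.

Almost every $t<t_1$ is \emph{good}, in the sense that the following hold along a further subsequence. First, $\int_{M^j_t}H^2$ is locally bounded and $K^j_t$ converges in $L^1_{\rm loc}$ to a set $E_t$. Second, by \eqref{band} and the coarea formula, there are regular values $k_j'\in(k_j/2,k_j)$ such that the boundary measure of $N^j=M^j_t\cap\{H<k_j'\}$ tends to zero locally. Third, by Allard's compactness theorem, $N^j$ converges to a stationary integral varifold $V_t$ with weight $m_t$. At good times Lemma \ref{min} gives
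\begin{equation}\label{osm}
\int\phi\,d\mu_t\leq\int_{\R^{n+1}\setminus E_t}|D\phi|
\end{equation}
for all compactly supported Lipschitz functions $\phi\geq0$.

\emph{Step 2: $V_t$ is a union of parallel hyperplanes.}
Fix a good time and drop it from the notation. Since the boundary measure of $N^j$ tends to zero, the vector measures $\nu\Hn|_{N^j}$ subconverge to $-Dw$ for some $w\in BV_{\rm loc}(\R^{n+1})$, and
\[
|Dw|\leq m,\qquad|D1_E-Dw|\leq\mu-m .
\]
In particular, $w$ is locally constant off $\spt V$. Let $\Omega$ be a bounded Lipschitz domain, and let $\Sigma\subset\D\Omega$ be an open piece of $\reg V$ along which the value of $w$ inside $\Omega$ is at most its value outside. We claim that
\begin{equation}\label{comp}
\Hn(\Sigma)+\mu(\Omega)\leq\Hn(\D\Omega\setminus\Sigma).
\end{equation}
Let $e$ be the exterior trace of $1_E$ on $\D\Omega$, and let $\Theta\geq1$ be the multiplicity of $\mu$ on $\Sigma$. Taking $\phi=(1-\operatorname{dist}(\cdot,\Omega)/h)_+$ in \eqref{osm} and letting $h\to0$ gives $\mu(\Omega)+\int_\Sigma\Theta\leq\int_{\D\Omega}(1-e)$. So it suffices to show that $e=1$ at almost every point of $\Sigma$ with $\Theta=1$. At such points $\mu-m$ has density zero, so $1_E$ and $w$ have the same jump. This jump is nonzero: convergence of integral varifolds without boundary and with locally bounded first variation implies convergence of the associated mod $2$ chains \cite{Whi09}, so the set of odd multiplicity of $\mu$ is the reduced boundary of $E$. The sign condition on $w$ now forces $e=1$, proving \eqref{comp}.

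Given a connected, two-sided, smooth domain $\Sigma\Subset\reg V$, apply \eqref{comp} to the region between $\Sigma$ and the graph of a small multiple of the first Dirichlet eigenfunction of its Jacobi operator, on a side where $w$ is least. This shows that $\reg V$ is stable.

Next, suppose that $V$ has a classical singularity, i.e. a point near which $\spt V$ consists of three or more $C^{1,\beta}$ hypersurfaces meeting only along a common boundary. By stationarity and the Hopf lemma, all the wedges between them have angles in $(0,\pi)$. Take a wedge on which $w$ is least, and write its tangent cone as $\{(x_1,x_2,x'):|x_2|<x_1\tan\vartheta\}$ with $\vartheta<\pi/2$. Truncate this cone by $x_1<(1-h|x'|)_+$. The area of the new face is $\sqrt{1+h^2}\sin\vartheta$ times the area of the two walls, and this factor is less than $1$ for small $h$. At small scales this contradicts \eqref{comp}.

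By \cite{Wic14}, stationary integral $n$-varifolds in $\R^{n+1}$ with stable regular part and no classical singularities have singular set of dimension at most $n-7$, empty if $n\leq6$. Moreover, they are compact under local mass bounds, with smooth convergence off the singular set of the limit. If $n\leq6$, the blowdowns of $V$ therefore converge smoothly to a hyperplane, so $V$ is totally geodesic. If $n\geq7$, then $|A|\to0$ uniformly on $N^j$. The identity defining the weak second fundamental form \cite{Hut86} passes to the limit, so $\reg V$ is again totally geodesic. As the singular set is small, $V$ is a finite union of parallel hyperplanes.

\emph{Step 3: The rest of the limit.}
After decreasing $t_1$, the monotonicity of $m_t$ provides a hyperplane $\Pi$ that lies in $V_t$ for all good $t$. Choose coordinates $(x',z)$ with $\Pi=\{z=0\}$. For one choice of sign, \eqref{comp} applies to $\Omega=\{0<\pm z<h\min\{1,2-|x'|/L\}\}$ and gives
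\[
\mu_t(\{|x'|<L,\ 0<\pm z<h\})\leq Ch^2L^{n-2}\qquad\text{for all }h,L>0 .
\]
This estimate is scale invariant. It therefore holds, say with the plus sign, for the time $-1$ slice $\tilde\mu$ of a blowdown of $\{\mu_t\}$ along good times. By Huisken's monotonicity formula, $\tilde\mu$ is stationary for the Gaussian area, so for smooth $f$ with $f,f'$ bounded,
\[
\int\Big(f'(z)|\nabla z|^2-\tfrac12zf(z)\Big)e^{-|x|^2/4}\,d\tilde\mu=0 .
\]
Let $f$ increase from $0$ to $1$ on $[0,h]$, with $f'\leq2/h$, and let $h\to0$. This gives $\tilde\mu(\{z>0\})=0$, and then $f\equiv1$ gives $\tilde\mu(\{z<0\})=0$. Thus $\tilde\mu$ is a multiple of $\Pi$, and by \eqref{osm} its multiplicity is at most two.

The mean curvature of $\mu_t$ vanishes almost everywhere on $\Pi$, by locality \cite{Men13}. Hence $\mu_t-\Hn|_\Pi$, $t<t_1$, is an integral Brakke flow whose blowdown is zero or $\Pi$. By the equality case of the monotonicity formula, for very negative times it is zero or a static hyperplane $\Pi'$ parallel to $\Pi$. If $\Pi'=\Pi$, then $E_t$, which contains a ball of radius $c$, contains a halfspace bounded by $\Pi$; but then \eqref{osm} excludes multiplicity two.

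So for very negative times the limit consists of one or two parallel hyperplanes of multiplicity one. By the avoidance principle its support stays in these hyperplanes, and by the local regularity theorem \cite{Whi05} the convergence is smooth up to $t=0$. Finally, the complement of a slab violates \eqref{osm}.
\end{proof}

We now exclude thin slabs. The result is an Andrews condition with a constant independent of $\al$, up to an additive error.

\begin{proposition}\label{slab}
Let $\{K_t\}$ be $\al$-Andrews in $P(R)$, with $0\in M_0$. If $n\geq7$, suppose that $|A|\leq aH+b$ in $P(R)$; if $n\leq6$, put $a=b=0$. Then
\[
Q(0,0)\leq C(n,a)\big(H(0,0)+\beta\big),\qquad\text{where }\beta=\frac1{\sqrt\al R}+b .
\]
\end{proposition}

\begin{proof}
Call $(x,t)$ a \emph{slab point} if, after rescaling to $Q(x,t)=1$, the flow in $P(x,t,100)$ is smoothly close to a static slab of width $2$, to within a small dimensional constant. By Lemma \ref{static} there is $\Lambda=\Lambda(n,a)\geq10$ such that every boundary point in $P(R/2)$ with $Q\geq\Lambda(H+\beta)$ is a slab point. Define
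\[
q(x,t)=\sup\big\{|x-y|^{-1}:\ y\in M_t\setminus\{x\},\ \langle x-y,\nu(x,t)\rangle\geq\tfrac12|x-y|\big\},
\]
with $\sup\emptyset=0$. Then $q\leq Q$. Near a slab point, $1/q$ is the distance to the opposite sheet, and $Q\leq3q$ at the point itself. On the set where $\varrho=(R^2/4-|x|^2+t)/R$ is positive, consider
\[
G=q-\Lambda H-S-\Lambda\beta-B,\qquad S=\sqrt{\al qH},\qquad B=\frac{L}{\sqrt\al\,\varrho}.
\]
We claim that $G\leq0$ if $L=L(n,a)$ is large. This proves the proposition, since $S\leq(q+H)/2$ and $B(0,0)\leq4L\beta$.

Suppose that the claim fails for a sequence of flows with $L\to\infty$. For each of them, $G$ is upper semicontinuous where it is positive, and tends to $-\infty$ as $\varrho\to0$. So it attains a positive maximum, necessarily at a slab point $(x_0,t_0)$. Rescale to $Q(x_0,t_0)=1$, and work on the sheet through this point in $P(x_0,t_0,10)$. There $q$ is close to $\frac12$ and $\al q\leq H\leq q$, so $\al q\leq S\leq H$. Since $B(x_0,t_0)\leq1$, we have $\varrho\geq L/(2\sqrt\al)$ there, and hence
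\[
|\square B|\leq C\al L^{-2},\qquad|\D_tB|\leq C\al L^{-2}+CHL^{-1}.
\]

Let $d$ be the ambient distance function from the opposite sheet, and let $\kappa_i$ be the principal curvatures at the nearest point of that sheet. Then
\[
\D_td=-\sum_i\kappa_i\leq0,\qquad(\D_t-\Delta_{\R^{n+1}})d=\sum_i\frac{d\kappa_i^2}{1-d\kappa_i}\geq0 .
\]
Since $D^2d(Dd,\cdot)=0$, the restriction of $d$ to our sheet satisfies $\square d\geq D^2d(\nu,\nu)\geq-|D^2d||\nabla d|^2$. Moreover, $|D^2d|$ is small and $Dd$ is close to $\nu$. With $X=\nabla\log q$ and $Y=\nabla\log H$ we obtain
\[
\square q\leq-q|X|^2,\qquad\D_tq\geq\tfrac12q^2H .
\]
Since $\square S=\frac S{2q}\square q+\frac S2|A|^2+\frac S4|X-Y|^2$, the function $v=(\max G-G)/\al$ satisfies
\[
v\geq0,\qquad v(x_0,t_0)=0,\qquad\square v\geq c\big(|Y|^2+|A|^2\big)-CL^{-2}.
\]
The Dirichlet heat kernel of the sheet with pole at $(x_0,t_0)$ has a uniform positive lower bound on the part $\mathcal C$ of the sheet in $B(x_0,1)\times[t_0-2,t_0-1]$. Therefore
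\begin{equation}\label{small}
\iint_{\mathcal C}\big(v+|Y|^2+|A|^2\big)\leq CL^{-2}\to0 .
\end{equation}
Now $\square\log H=|Y|^2+|A|^2$. By \eqref{small} and the Poincar\'e inequality, there are constants $\bar H$ such that $\log(H/\bar H)\to0$ in $L^1_{\rm loc}(\mathcal C)$. By the Harnack inequality and interior estimates for $\square H=|A|^2H$, it follows that $H/\bar H\to1$ smoothly in the interior of $\mathcal C$. On a fixed smaller cylinder we thus have $\D_tH=o(H)$, and so
\[
\D_tG=\Big(1-\frac S{2q}\Big)\D_tq-\Big(\Lambda+\frac S{2H}\Big)\D_tH-\D_tB\geq cH\geq c'\al .
\]
Hence $\D_tv\leq-c'$ there. As $v\geq0$, this contradicts \eqref{small}.
\end{proof}

For $n\geq7$ it remains to verify the hypothesis $|A|\leq aH+b$. Note that $1/\theta_n\leq1$ is the smaller root of $\sigma(n-4-\sigma)=2$. Fix $0<\sigma<1/\theta_n$, and put
\[
\tau=\frac{2-\sigma(n-4-\sigma)}{64n}>0,\qquad\kappa=\frac{\tau^2}4 .
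\]
The next lemma says that $|A|/H$ improves at the rate $\sigma$ at every almost selfsimilar scale.

\begin{lemma}\label{decay}
Let $n\geq7$, $\Gamma<\infty$, $0<s<\frac14$ and $T=\tau^{-1}\log(1/s)$. There is $\eps_0>0$ such that the following holds. Suppose that a mean convex flow in $P(2\sqrt T)$ has area ratios at most $\Gamma$, that $|A|\leq aH+\kappa$ for some $a\geq1/\eps_0$, and that
\begin{equation}\label{self}
\int_{-T}^{-\eps_0}\int_{M_t\cap B(0,1)}\big(2tH+\langle x,\nu\rangle\big)^2\leq\eps_0 .
\end{equation}
Then $|A|\leq32s^\sigma(aH+\kappa)$ in $P(s)$.
\end{lemma}

\begin{proof}
We consider a sequence of such flows with $\eps_0\to0$, and show that the conclusion holds eventually. Constants may depend on $n,\sigma,s,\Gamma$.

\emph{Step 1: A differential inequality.}
Put
\[
y=1+aH/\kappa,\qquad f=\log y-\tau y^{-1/2},\qquad Z=\kappa^{-1}|A|e^{-f}.
\]
Then $|A|\leq\kappa y$, $Z\leq2$ and $\square y=(y-1)|A|^2$. As a function of $y$, $f$ satisfies $-f''\geq(1-\tau)f'^2$. Moreover, $1-(y-1)f'$ is at most $1/y$, and is nonpositive for $y\geq16/\tau^2$. Hence
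\[
\square f\geq|A|^2-\tau+(1-\tau)|\nabla f|^2 .
\]
Let $0<\rho\leq s^{-\sigma}$ be a weight to be chosen, and work on the set $\{Z\rho>3\}$. There $|A|\geq s^\sigma\kappa y\geq s^\sigma aH$, so $H/|A|\to0$ uniformly. With $\hat A=A/|A|$ and $V=\nabla\log|A|$ we have
\[
\square\log|A|=|A|^2-|\nabla\hat A|^2+|V|^2 .
\]
The Codazzi equations read $V_i\hat A_{jk}-V_j\hat A_{ik}=\nabla_j\hat A_{ik}-\nabla_i\hat A_{jk}$, so $|V|^2-|\hat AV|^2\leq2|\nabla\hat A|^2$. As $\hat A$ is almost tracefree, $|\hat AV|^2\leq(1-\frac1{2n})|V|^2$, and thus
\begin{equation}\label{kato}
|V|^2\leq4n|\nabla\hat A|^2 .
\end{equation}
Let $\omega=\log(Z\rho)$ and $U=\nabla\log\rho$. From $\nabla f=V+U-\nabla\omega$ we get $(1-\tau)|\nabla f|^2\geq(1-2\tau)|V+U|^2-\tau^{-1}|\nabla\omega|^2$. Altogether, $\square\omega\leq\tau^{-1}|\nabla\omega|^2+\mathcal R$, where
\[
\mathcal R=\tau-(1-16n\tau)|\nabla\hat A|^2-2\langle V,U\rangle+4\tau|U|^2+\rho^{-1}\square\rho .
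\]
The function $F(\omega)=(e^{\omega/\tau}-3^{1/\tau})_+^3$ satisfies $F''\geq F'/\tau$. So $W=F(\omega)$, extended by zero, is bounded and satisfies
\begin{equation}\label{W}
\square W\leq F'(\omega)\mathcal R,\qquad0\leq F'(\omega)\leq C.
\end{equation}

\emph{Step 2: Integral bounds.}
Applying \eqref{cutoff} to $y^{-1/2}$ gives
\[
\iint_{B(0,2)\times(-2T,0]}\big(y^{-1/2}|A|^2+y^{-5/2}|\nabla y|^2\big)\leq C .
\]
In particular, $\{W>0,\ y>k\}$ has measure at most $Ck^{-3/2}$ in this region. Fix $k$. On $\{y\leq4k\}$, the function $|A|$ is bounded, $\nabla y$ is bounded in $L^2$, and $H\to0$. Multiply $\square|A|^2=-2|\nabla A|^2+2|A|^4$ by the square of a cutoff function of $(x,t,y)$ and integrate by parts. This shows that $\nabla A$ is bounded in $L^2$ on
\[
\Omega_k=\{|x|\leq1-s,\ t\geq-T,\ y\leq2k\}.
\]
The function $\varphi=\langle x,\nu\rangle$ satisfies
\[
\nabla\varphi=Ax^\top,\qquad\nabla^2\varphi=\nabla_{x^\top}A+A-\varphi A^2 .
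\]
On $\{|x|\leq1,\ t\geq-T,\ y\leq4k\}$ it tends to zero in $L^2$ by \eqref{self}, while $\Delta\varphi=\langle\nabla H,x\rangle+H-\varphi|A|^2$ is bounded in $L^2$. Integrating by parts, we see that $\nabla\varphi\to0$ in $L^2(\Omega_k)$ as well.

\emph{Step 3: Improvement in measure.}
Write $r=|x|$, and choose $\rho=(r+s)^{-\sigma}e^{\tau t}$. Then $W$ vanishes for $r\geq1-s$ and at $t=-T$. The conical point of $\rho$ at the origin does not contribute, so \eqref{W} gives
\begin{equation}\label{intW}
\int_{M_t}W\leq\int_{-T}^t\int F'(\omega)\mathcal R .
\end{equation}
Let $0\leq\chi\leq 1$ be a cutoff function of $(r,y)$ which equals one on $\{r\geq1/k,\ y\leq k\}$ and is supported in $\{r\geq1/2k,\ y\leq2k\}$. By \eqref{kato} we have $\mathcal R\leq C/r$. So by Step 2 and the area bound, $(1-\chi)F'\mathcal R$ contributes at most $Ck^{-1/2}$ to \eqref{intW}.

On the support of $\chi F'$, put $e=x^\top/r$ and
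\[
\mathcal E=1+\langle V,x\rangle=|A|^{-2}\langle\nabla^2\varphi+\varphi A^2,A\rangle .
\]
Write $\mathcal O$ for any term bounded by $C(k)(|\varphi|+|\nabla\varphi|)(1+|V|)$. Note that $|\hat Ae|=|\nabla\varphi|/(r|A|)$ and $1-|e|^2=\varphi^2/r^2$. For the tensor $\Xi_{lij}=-(\hat A_{li}e_j+\hat A_{lj}e_i)/r$, the Codazzi equations give
\[
\langle\nabla\hat A,\Xi\rangle=-\tfrac2r\big(\langle V,e\rangle-\langle\hat AV,\hat Ae\rangle\big),\qquad|\Xi|^2=\tfrac2{r^2}\big(|e|^2+|\hat Ae|^2\big).
\]
Thus
\[
|\nabla\hat A|^2\geq2\langle\nabla\hat A,\Xi\rangle-|\Xi|^2\geq\frac{2-4\mathcal E}{r^2}+\mathcal O .
\]
Moreover, with primes denoting derivatives in $r$,
\[
-2\langle V,U\rangle+\frac{\square\rho}\rho=\tau-\frac{\rho''}\rho-\frac{(n-3)\rho'}{r\rho}-\frac{2\rho'}{r\rho}\mathcal E+\mathcal O .
\]
With $\xi=r/(r+s)\leq1$, and using $2(\sigma+1)\leq n-3$, we find
\[
\frac{r^2\rho''+(n-3)r\rho'}\rho=\sigma(\sigma+1)\xi^2-\sigma(n-3)\xi\geq-\sigma(n-4-\sigma).
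\]
Since $|U|\leq1/r$ and $r\leq1$, the choice of $\tau$ now yields
\[
\mathcal R\leq g(r)\mathcal E+\mathcal O
\]
for a fixed smooth function $g$. By Step 2, the integral of $\chi F'\mathcal O$ tends to zero. So does the integral of $\chi F'g\mathcal E$: integrate the term $\nabla^2\varphi$ by parts, and use that $\chi F'g|A|^{-2}A$ has gradient bounded in $L^2$. Letting $k\to\infty$ afterwards, we conclude that $\sup_t\int_{M_t}W\to0$. As $\rho\geq s^{-\sigma}/4$ in $P(2s)$, the measure of $\{Z\geq16s^\sigma\}\cap P(2s)$ tends to zero.

\emph{Step 4: Pointwise improvement.}
In $P(2s)$ apply Step 1 again, now with $\rho=\frac18s^{-\sigma}e^{-\tau t}$. Then $\mathcal R\leq0$, so $W$ is a bounded subsolution, supported in $\{Z\geq16s^\sigma\}$. By the mean value inequality, $W\to0$ uniformly in $P(s)$. So eventually $Z\rho\leq4$ there, which is the assertion.
\end{proof}

\begin{proposition}\label{pinch}
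Let $n\geq7$ and $\eps>0$. If a mean convex flow in $P(R)$ has area ratios at most $\Gamma$ and satisfies $|A|\leq\sqrt nH/\al$, then
\[
|A|\leq aH+C\al^{-\theta_n-\eps}R^{-1}\qquad\text{in }P(R/2),
\]
where $a$ and $C$ depend only on $n,\eps,\Gamma$.
\end{proposition}

\begin{proof}
It suffices to prove the estimate at the center. Let $\sigma'=1/(\theta_n+\eps)$ and fix $\sigma\in(\sigma',1/\theta_n)$. Choose $s$ so small that $m=2\sqrt T/s$ satisfies $32s^\sigma\leq m^{-\sigma'}$. Let $\ell_i=c(n)m^{-i}R$, and let $a_i\geq0$ be the least number such that $|A|\leq a_iH+\kappa/\ell_i$ in $P(\ell_i)$. Then $a_{i+1}\leq a_i\leq\sqrt n/\al$.

By the localized monotonicity formula \cite[Ch. 4]{Eck04},
\[
\iint_{P(\ell_0)}\Big(H+\frac{\langle x,\nu\rangle}{2t}\Big)^2\frac{e^{|x|^2/4t}}{|t|^{n/2}}\leq C(n)\Gamma .
\]
Hence, for all but $C(n,\eps,\Gamma)$ indices $i$, the flow rescaled by $2\sqrt T/\ell_i$ satisfies \eqref{self}. For these indices Lemma \ref{decay} gives $a_{i+1}\leq m^{-\sigma'}\max\{a_i,1/\eps_0\}$. So $a_i\leq1/\eps_0$ for some $i$ with $m^i\leq C\al^{-1/\sigma'}$.
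\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{min}, the last assertion follows from (2), and it implies (3). To prove (1) and (2), normalize $(p,t)=(0,0)$ and $r=1$. Suppose that \eqref{goal} fails for a sequence of $\al_j$-Andrews flows in $P(\eta_j)$, where $\eta_j=j\al_j^{-1/2}$ in case (1) and $\eta_j=j\al_j^{-\theta_n-\eps}$ in case (2). In both cases $\sqrt{\al_j}\eta_j\geq j$. In case (2), Proposition \ref{pinch} gives $|A|\leq aH+C/j$ in $P(\eta_j/2)$. So in both cases Proposition \ref{slab} yields
\[
Q\leq C_1H+C_1/j\qquad\text{in }P(\eta_j/4),
\]
with $C_1$ independent of $j$. Let $\eta_0\geq2+2/\delta$ be a constant for which Theorem \ref{hk} holds with $\al=1/2C_1$.

If $H\geq1/j$ in $P(\eta_0)$ for some large $j$, then the $j$-th flow is $\frac1{2C_1}$-Andrews there, and Theorem \ref{hk} gives \eqref{goal}. Otherwise, $H\to0$ and $Q\to0$ along a bounded sequence of points. By Lemma \ref{static}, a subsequence of the flows converges smoothly to a static halfspace. Then $Q(0,0)\to0$, and \eqref{goal} holds for large $j$. Either way we have a contradiction.
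\end{proof}

\begin{proof}[Proof of Corollary \ref{ancient}]
We may assume $\al(R)\leq1$. In all dimensions $R^2\al(R)\to\infty$, so by Lemma \ref{min} the area ratios are at most $C(n)$ everywhere. Given $\delta$, $(p,t)$ and $r$ with $H(p,t)\leq r^{-1}$, part (1) or (2) of Theorem \ref{main} applies in $P(p,t,R/2)$ once $R$ is large. Now let $\delta\to0$.
\end{proof}

\section{The examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
In both examples we find a point with $H\leq1/(4\rin)$. There \eqref{goal} fails for $r=4\rin$.

\emph{A thin lens.} Let $N$ be large, and let $K_t$ be the intersection of the two balls of radius $\sqrt{N^2-2nt}$ centered at $\pm(N-1)e_{n+1}$. Let $p=e_{n+1}$. In $P(p,0,\sqrt N/4)$ the boundary consists of two disjoint spherical caps moving by mean curvature, with $H\geq1/2N$, $\rin\geq\frac12$ and $\rout=\infty$. So the flow is $\al$-Andrews there, with $\al=1/4N$. Since $\rin(p,0)=1$ and $H(p,0)=n/N$, we must have $4\eta>\sqrt N/4$, that is, $\eta>\al^{-1/2}/32$.

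\emph{A slowly forming cone.} Let $n\geq7$, and write $n-1=k+l$ with $k,l\geq3$. The domains $\{(x,y)\in\R^{k+1}\times\R^{l+1}:|y|\leq v(|x|,t)\}$ move by mean curvature if $v=v(\xi,t)$ solves
\[
v_t=\mathcal M(v):=\frac{v''}{1+v'^2}+\frac{kv'}\xi-\frac lv .
\]
Let $\mathcal L_v$ be the linearization of $\mathcal M$ at $v$. At the area minimizing cone $v=\sqrt{l/k}\,\xi$,
\[
\mathcal L_v\xi^{-\gamma}=\frac k{n-1}\big(\gamma^2-(n-2)\gamma+n-1\big)\xi^{-\gamma-2}.
\]
The roots of the quadratic are $\gamma_-=1+1/\theta_n$ and $\gamma_+>\gamma_-$. The Hardt-Simon leaf is a smooth, even, positive solution $v_1$ of $\mathcal M(v_1)=0$, normalized by $v_1(0)=1$. The Jacobi field $J=v_1-\xi v_1'$ is positive, and $v_1-\sqrt{l/k}\,\xi$ is asymptotic, with two derivatives, to a positive multiple of $\xi^{-\gamma_-}$; see \cite{HS85} and \cite[Sec. 2]{ES}. Put $v_\lambda=\lambda v_1(\cdot/\lambda)$.

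Suppose that $v>0$ is even on $[-1,1]$, that $\lambda=v(0)\leq1$, and that
\begin{equation}\label{slow}
|\mathcal M(v)|\leq\frac{\eps_0}{\xi+\lambda}\qquad\text{on }[0,1].
\end{equation}
Then $\sum_{i=0}^2(\xi+\lambda)^{i-1}|\D_\xi^i(v-v_\lambda)|\to0$ uniformly as $\eps_0\to0$. On bounded intervals of $\xi/\lambda$ this is continuous dependence for the ODE. For large $\xi/\lambda$ it holds because $(v/\xi,v')$, as a function of $\log\xi$, solves an $O(\eps_0)$ perturbation of an autonomous system for which the cone is a sink, with eigenvalues $-1-\gamma_\pm$.

Next we construct barriers. Fix $\gamma\in(\gamma_-,\gamma_+)$. Choose $\xi_1$ so large that $-\gamma<\xi J'/J<-1$ at $\xi_1$, and that
\[
\mathcal L_{v_1}\xi^{-\gamma}\leq-c\xi^{-\gamma-2},\qquad\mathcal L_{v_1}\xi^{-1}\geq c\xi^{-3}\qquad\text{for }\xi\geq\xi_1 .
\]
For small $c'>0$, the even solutions of $\mathcal L_{v_1}Z_\pm=\mp c'Z_\pm$ on $[0,\xi_1]$ are $C^1$-close to multiples of $J$. Normalize them so that $Z_+$ extends continuously by $\xi^{-\gamma}$ and $Z_-$ by $\xi^{-1}$. The extensions are positive. At $\xi_1$, the function $Z_+$ has a concave corner and $Z_-$ has a convex corner.

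Now let $v(\xi,t)$ be a flow satisfying \eqref{slow}, with $\lambda(t)=v(0,t)$, so that $|\lambda_t|\leq\eps_0/\lambda$. The functions $\lambda^{-\gamma}Z_+(\xi/\lambda)$ and $\lambda^{-1}Z_-(\xi/\lambda)$ are comparable to $(\xi+\lambda)^{-\gamma}$ and $(\xi+\lambda)^{-1}$, and do not depend on $t$ where $\xi>\xi_1\lambda$. Hence, if $\eps_0\leq\frac14$ is fixed small enough, they are a strict supersolution and a strict subsolution of $\D_t-\mathcal L_v$, respectively, and their corners cannot be touching points.

For small $\beta>0$, let $v(\cdot,0)$ be the even solution of $\mathcal M(v)=-\beta$ with $v(0,0)=1$. Evolve it on $\{|x|\leq1\}$ with the boundary values $v(1,t)=v(1,0)-\beta t$. The speed $h=-v_t$ solves $h_t=\mathcal L_vh$ and equals $\beta$ on the parabolic boundary. As long as \eqref{slow} holds, the maximum principle gives
\[
c\beta(\xi+\lambda)^{-1}\leq h\leq C\beta(\xi+\lambda)^{-\gamma}.
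\]
So \eqref{slow} persists, and the solution stays smooth, until the time $t_*$ at which $\lambda$ reaches $\lambda_*=(2C\beta/\eps_0)^{1/(\gamma-1)}$. The two bounds for $h(0,t)=-\lambda_t$ show that $c/\beta\leq t_*<\infty$.

The closeness to $v_\lambda$ gives bounded area ratios and $Q\leq C/(\xi+\lambda)$, while $H=h/\sqrt{1+v'^2}$. Let $p=(0,y)$ with $|y|=\lambda_*$. Then the flow is $\al$-Andrews in $B(p,1)\times[0,t_*]$ with $\al=c\beta$. This region contains $B(p,c_0)\times(t_*-c_0^2/\al,t_*]$ for some $c_0>0$ independent of $\beta$. At $(p,t_*)$ we have $\rin\leq\lambda_*$ and $H\leq1/(4\lambda_*)$. Hence $\eta\geq c_0/(4\lambda_*)=c\al^{-1/(\gamma-1)}$, and the exponent $1/(\gamma-1)$ tends to $\theta_n$ as $\gamma\to\gamma_-$.
\end{proof}

\end{document}
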